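\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Rarefied elliptic beta integrals]
{A short proof of the multiple rarefied elliptic beta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spiridonov's evaluations of the type I and II rarefied elliptic beta integrals
on the root system $C_n$ are proved in full generality. The type I formula is
deduced from the sum of residues of one elliptic function, Liouville's theorem
and the Poisson kernel. No contour is moved across a pole, and the bases need
not be generic. The type II formula follows by the standard double integration.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Computable integrals of beta type underlie much of the theory of special
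functions. At the elliptic level the basic example was found by Spiridonov
\cite{S01}. Its two extensions to the root system $C_n$, known as the integrals
of type I and II, are due to van Diejen and Spiridonov \cite{vDS1,vDS2}, who
reduced the second to the first by the method of Gustafson \cite{G} and
Anderson \cite{A}. The type I formula was proved by Rains \cite{R}, and further
proofs appeared in \cite{S07,RS}.

Superconformal indices on lens spaces \cite{BNY} lead to analogues of these
integrals in which each variable carries a discrete label and each integration
is accompanied by a finite sum. A univariate evaluation of this kind was found
by Kels \cite{K}. The general ``rarefied'' formulae of types I and II, which
contain a parity $\epsilon=0,1$, are the main results of Spiridonov's paper
\cite{S}. The proof of the type I formula given there has four parts: a case by
case study of the poles and zeros of the kernel; a difference equation with a
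prescribed certificate, whose verification is taken from \cite{S07}; a
continuation in the parameters for incommensurate bases; and an $n$-fold residue
computation on pinched contours. The same scheme was recently applied to a
related univariate integral in \cite{CGS}. For $\epsilon=0$ the formula is also
a special case of a transformation of Kels and Yamazaki \cite{KY}, proved as in
\cite{R} by means of determinants, pinching limits and a density argument.

In this paper we give a shorter, self-contained proof, in which the integral is
never continued beyond the domain where it is defined by unit circles. We write
down the sum of residues of one elliptic function. Two of the residues are
shifted kernels, and all the others integrate to zero because they are odd under
a reflection. By Liouville's theorem, the resulting two-term relation makes the
ratio of the two sides of the formula constant. The constant is $1$ because the
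Poisson kernel has mass $1$.

Each of these steps has a precedent in the non-rarefied theory. The closest is
the work of Rains and Spiridonov \cite{RS}, which contains the two-term relation
and the reflection argument. There the argument is applied to univariate
integrals and carried to rank $n$ through the Cauchy determinant, Heine's
identity and relations among minors; we apply it to the multiple integral
directly. Our relation between kernels is essentially the difference equation of
\cite{S07,S}, here derived rather than verified. Ito and Noumi \cite{IN} used
periodic extension and Liouville's theorem for the type II integral with one
base small. The degeneration of elliptic beta kernels to delta functions is
discussed in \cite{SV}. Half-integer labels and their absorption into the
arguments of theta functions occur in \cite{S}. The passage from type I to
type II is that of \cite{vDS2,S} and is included for completeness.

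\section{The rarefied elliptic gamma function}

We fix $p,q\in\C^*$ with $|p|,|q|<1$ and an integer $r\geq1$. As usual,
$(z;p)_\infty=\prod_{j\geq0}(1-zp^j)$ and
$$
\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,\qquad
\Gamma(z;p,q)=\prod_{j,k\geq0}\frac{1-p^{j+1}q^{k+1}/z}{1-zp^jq^k}.
$$
These products satisfy
\begin{gather*}
\theta(z^{-1};p)=-z^{-1}\theta(z;p),\qquad
\theta(p^kz;p)=(-z)^{-k}p^{-\binom k2}\theta(z;p),\\
\Gamma(qz;p,q)=\theta(z;p)\Gamma(z;p,q),\qquad
\Gamma(z;p,q)=\Gamma(z;q,p)=1/\Gamma(pq/z;p,q).
\end{gather*}
For $m\in\Z$ the rarefied elliptic gamma function, denoted
$\Gamma^{(r)}(z,m;p,q)$ in \cite{S}, is $\Gamma(z,m)=N(z,m)\gamma(z,m)$, where
$$
N(z,m)=(-z)^{\binom m2}p^{\binom m3}q^{-\binom{m+1}3},\qquad
\gamma(z,m)=\Gamma(zp^m;p^r,pq)\,\Gamma(zq^{r-m};q^r,pq).
$$

We treat $x=(z,m)$ as one variable in the group $\C^*\times\frac12\Z$ with
multiplication $(z,m)(w,l)=(zw,m+l)$. We call $m$ the label of $x$ and write
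$[x]=z$, $|x|=|z|$. A number $z\in\C^*$ is identified with $(z,0)$. For
$\epsilon=0,1$ put
$$
G_\epsilon=\C^*\times(\Z+\epsilon/2),\qquad
P=(p,-1),\quad Q=(q,1),\quad E=(1,r).
$$
Thus $PQ=pq$, and $\Gamma$ is a function on $G_0$. Double signs denote products
over all choices of signs; for instance,
$\Gamma(tx^{\pm1})=\Gamma(tx)\Gamma(t/x)$ for $t,x\in G_\epsilon$.

Let us derive the properties of $\Gamma$ that we need. The relations above give
$$
\frac{\gamma(z,m)}{\gamma(z,m+r)}
=\frac{\theta(zq^{-m};pq)}{\theta(zp^m;pq)}
=\frac{N(z,m+1)}{N(z,m)}
=(-z)^mp^{\binom m2}q^{-\binom{m+1}2}=:\omega(z,m).
$$
Hence
\begin{equation}\label{quasi}
\Gamma(z,m+r)=\Gamma(z,m)\prod_{k=1}^{r-1}\omega(z,m+k),
\end{equation}
and also $\Gamma(z,m)=N(z,m+1)\gamma(z,m+r)$. The last two factors are the
reciprocals of $N(pq/z,-m)$ and $\gamma(pq/z,-m)$. They are also obtained from
$N(z,-m)$ and $\gamma(z,-m)$ by exchanging $p$ and $q$. Therefore
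\begin{equation}\label{refl}
\Gamma(x)\Gamma(PQ/x)=1,\qquad
\Gamma(z,m)=\Gamma(z,-m)\big|_{p\leftrightarrow q}.
\end{equation}
Directly from the definition we get
\begin{equation}\label{shift}
\Gamma(Qx)=\vartheta(x)\Gamma(x),\qquad
\vartheta(z,m):=(-z)^mp^{\binom m2}\theta(zp^m;p^r).
\end{equation}
The function $\vartheta$ is holomorphic on $G_0$. By \eqref{refl}, so is its
partner with $p$ and $q$ exchanged,
\begin{equation}\label{entire}
\frac{\Gamma(Px^{-1})}{\Gamma(x^{-1})}=\frac1{\Gamma(Qx)\Gamma(x^{-1})}.
\end{equation}

For $0\leq m<r$ the two factors of $\gamma$ merge into the familiar lens space
product
$$
\gamma(z,m)=\prod_{\substack{j,k\geq1\\ j-k\equiv-m}}(1-p^jq^k/z)
\prod_{\substack{j,k\geq0\\ j-k\equiv m}}(1-zp^jq^k)^{-1},
$$
with congruences modulo $r$. In view of \eqref{quasi}, for every $m\in\Z$ the
function $\Gamma(z,m)$ \emph{has no zeros in $|z|>|pq|$, and has no poles in
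$0<|z|\leq1$ except for a simple pole at $z=1$ when $r$ divides $m$}. Moreover,
\begin{equation}\label{res}
\lim_{z\to1}\kappa\,(1-z)\Gamma(z,0)=1,\qquad
\kappa:=(p^r;p^r)_\infty(q^r;q^r)_\infty .
\end{equation}

\section{A rarefied theta function identity}

The map $x=(z,m)\mapsto\hat x=zp^m$ is a homomorphism $G_0\to\C^*$ with
$\hat P=1$ and $\hat E=p^r$. From \eqref{shift} we read off
\begin{equation}\label{th}
\vartheta(x^{-1})=-[x]^{-1}\vartheta(x),\qquad
\vartheta(Ex)=(-\hat x)^{r-1}p^{\binom r2}\vartheta(x).
\end{equation}
We claim that for $b_k,c_k\in G_\epsilon$ with $\prod_{k=1}^Mb_kc_k=P$ one has
\begin{equation}\label{sum}
\sum_{i=1}^M[b_i]\,
\frac{\prod_{k=1}^M\vartheta(b_ic_k)}{\prod_{k\neq i}\vartheta(b_i/b_k)}=0,
\end{equation}
whenever the denominators are nonzero. For $r=1$ this is a classical identity
\cite[p.~451]{WW}, and the general case has the same proof.

Moving $\epsilon/2$ from the label of each $b_k$ to that of $c_k$ changes
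nothing, so let $\epsilon=0$. The monomial $e(z,m)=(-z)^mp^{\binom m2}$ satisfies
$e(1)=1$ and $e(xy)=e(x)e(y)\beta(x,y)$, where $\beta((z,m),(w,l))=z^lw^mp^{ml}$
is multiplicative in each argument. So $\prod_ke(b_ic_k)/e(b_i/b_k)$ equals
$\beta(b_i,P)=[b_i]^{-1}$ times a factor independent of $i$. Consequently, up to
a common factor, the terms of \eqref{sum} are the residues at $\xi=\hat b_i$ of
$$
\prod_{k=1}^M\frac{\theta(\xi\hat c_k;p^r)}{\theta(\xi/\hat b_k;p^r)}\,
\frac{d\xi}{\xi}.
$$
Since $\prod_k\hat b_k\hat c_k=1$, this form is invariant under $\xi\to p^r\xi$.
Its residues on the torus $\C^*/p^{r\Z}$ add up to zero, which is \eqref{sum}.

\section{The $C_n$ rarefied elliptic beta integral of type I}

For $x=(x_1,\ldots,x_n)\in G_\epsilon^n$ and any finite list $t$ of parameters
$t_a\in G_\epsilon$ we introduce the kernel
$$
\Delta_n(x;t)=V_n(x)\prod_{j=1}^n\prod_a\Gamma(t_ax_j^{\pm1}),\qquad
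V_n(x)=\prod_{j=1}^n\frac1{\Gamma(x_j^{\pm2})}
\prod_{j<k}\frac1{\Gamma(x_j^{\pm1}x_k^{\pm1})},
$$
with $\Delta_0=1$. Let $\T$ be the positively oriented unit circle. We integrate
over $X_\epsilon=\T\times\{k+\epsilon/2:0\leq k<r\}$ by the rule
$$
\int_{X_\epsilon}f(y)\,dy
=\kappa\sum_{k=0}^{r-1}\int_\T f(z,k+\epsilon/2)\,\frac{dz}{2\pi\mathrm iz}.
$$

\begin{theorem}\label{I}
Let $n\geq1$ and $\epsilon\in\{0,1\}$, and let
$t_1,\ldots,t_{2n+4}\in G_\epsilon$ satisfy $|t_a|<1$ and the balancing condition
$t_1\cdots t_{2n+4}=PQ$. Then
\begin{equation}\label{typeI}
\frac1{2^nn!}\int_{X_\epsilon^n}\Delta_n(x;t)\,dx
=\prod_{1\leq a<b\leq2n+4}\Gamma(t_at_b).
\end{equation}
\end{theorem}

This is Theorem 3 of \cite{S}, where the labels of $t_a$ and $x_j$ are written as
$n_a+\epsilon/2$ and $m_j+\epsilon/2$.

\begin{proof}
Let $D$ be the set of admissible $t$, let $I(t)$ and $\Pi(t)$ be the left- and
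right-hand sides of \eqref{typeI}, and put $R=I/\Pi$. On $D$ we have
$|pq|<|t_at_b|<1$ for $a\neq b$, so $R$ is holomorphic. It is symmetric in the
$t_a$.

We first check that the kernel is invariant under $x_j\to Ex_j$, so that each sum
may be taken over any $r$ consecutive labels. Write $x_j=(z,m)$ and
$L=(r-1)(m+r/2)$. By \eqref{quasi}, for $u=(s,\nu)\in G_\epsilon$ this shift
multiplies $\Gamma(ux_j^{\pm1})$ by
$$
\prod_{k=1}^{r-1}\frac{\omega(sz,\nu+m+k)}{\omega(s/z,\nu-m-k)}
=(-s)^{2L}z^{2(r-1)\nu}p^{L(2\nu-1)}q^{-L(2\nu+1)},
$$
where all exponents are integers. By the balancing condition,
$\prod_a\Gamma(t_ax_j^{\pm1})$ acquires the factor $(pq)^{-(2n+2)L}$. Each of the
$n-1$ products $\Gamma(x_k^{\pm1}x_j^{\pm1})$ acquires $(pq)^{-2L}$. The same
formula with $u=1$, applied to $x_j^2$ and then to $Ex_j^2$, shows that
$\Gamma(x_j^{\pm2})$ acquires $(pq)^{-4L}$. These factors cancel.

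\smallskip
\emph{A two-term relation.} In this step let $|t_a|<1$ and
$t_1\cdots t_{2n+4}=P$. We prove that
\begin{equation}\label{rec}
R(Qt_1,t_2,t_3,\ldots)=R(t_1,Qt_2,t_3,\ldots).
\end{equation}
Apply \eqref{sum} with $M=2n+2$ to
$$
b=(t_1,t_2,x_1,x_1^{-1},\ldots,x_n,x_n^{-1}),\qquad c=(t_3,\ldots,t_{2n+4}),
$$
and multiply by $[t_1]^{-1}\vartheta(t_1/t_2)\Delta_n(x;t')$, where
$t'=(Qt_1,Qt_2,t_3,\ldots)$. Put $\Theta_i=\prod_{a\geq3}\vartheta(t_it_a)$.
Absorbing theta functions into gamma functions by \eqref{shift} and \eqref{th},
we obtain, term by term,
\begin{multline}\label{ker}
\Theta_2\,\Delta_n(x;Qt_1,t_2,\ldots)-\Theta_1\,\Delta_n(x;t_1,Qt_2,\ldots)\\
=[t_2]\,\vartheta(t_1/t_2)\sum_{j=1}^n\Delta_{n-1}(x^{(j)};t')
\bigl(g_j(x_j)+g_j(x_j^{-1})\bigr).
\end{multline}
Here $x^{(j)}$ is $x$ with $x_j$ omitted, and
$$
g_j(y)=\frac{1}{[y]\,\Gamma(Qy^2)\Gamma(y^{-2})}\cdot
\frac{\prod_{a=1}^{2n+4}\Gamma(Qt_ay)\Gamma(t_a/y)}
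{\prod_{k\neq j}\Gamma(Qx_k^{\pm1}y)\Gamma(x_k^{\pm1}/y)} .
$$
This function has three properties.

(i) It is holomorphic for $1\leq|y|\leq|q|^{-1}$. Indeed, the arguments in the
numerator have modulus less than $1$, and the gamma functions in the denominator
come in pairs of the form \eqref{entire}. In particular, \eqref{ker} holds by
continuity also where a denominator in \eqref{sum} vanishes.

(ii) It is odd under the reflection $y\to(Qy)^{-1}$. Indeed, the second fraction
is invariant, and the first is multiplied by
$q[y]^2\vartheta(Q^{-1}y^{-2})/\vartheta(Qy^2)=-1$.

(iii) It is invariant under $y\to Ey$. Indeed, its ratio to the invariant kernel
$\Delta_n(x;Qt_1,t_2,\ldots)|_{x_j=y}$ is, up to a factor independent of $y$,
$$
\frac{\prod_{a\geq2}\vartheta(t_ay)}
{\vartheta(y/t_1)\,\vartheta(y^2)\prod_{k\neq j}\vartheta(x_k^{\pm1}y)} .
$$
To shift $y$ we use \eqref{th} at $2n+3$ points in the numerator, with product
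$Py^{2n+3}/t_1$. In the denominator we use it at $2n+1$ points, including both
$y^2$ and $Ey^2$, with product $Ey^{2n+3}/t_1$. The total multiplier is
$(\hat P/\hat E)^{r-1}p^{2\binom r2}=1$.

The reflection exchanges the circles $|y|=1$ and $|y|=|q|^{-1}$. By (i), (iii)
and Cauchy's theorem it preserves $\int_{X_\epsilon}g_j(y)\,dy$, so by (ii) this
integral vanishes. By (iii) the same is true for $g_j(y^{-1})$. Integration of
\eqref{ker} now gives
$$
\Theta_2\,I(Qt_1,t_2,\ldots)=\Theta_1\,I(t_1,Qt_2,\ldots).
$$
On the other hand, $\Pi(Qt_1,t_2,\ldots)=\Theta_1\Pi(t)$ and
$\Pi(t_1,Qt_2,\ldots)=\Theta_2\Pi(t)$, and these numbers are finite and nonzero.
This proves \eqref{rec}. Exchanging $p$ and $q$ and changing the signs of all
labels, we see from \eqref{refl} that the same statement holds with $P$ and $Q$
interchanged.

\smallskip
\emph{The ratio is constant.} Fix $t_3,\ldots,t_{2n+4}$ with moduli less than $1$
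and so close to $1$ that $c=PQ/(t_3\cdots t_{2n+4})$ satisfies $|c|<|p|,|q|$.
Consider
$$
F(u)=R(u,c/u,t_3,\ldots,t_{2n+4}),\qquad u\in G_\epsilon,\quad |c|<|u|<1 .
$$
By \eqref{rec}, $F(Qu)=F(u)$ for $|c/q|<|u|<1$. Hence $F$ extends to a
$Q$-invariant holomorphic function on all of $G_\epsilon$. The relation
$F(Pu)=F(u)$ holds for $|c/p|<|u|<1$, and therefore everywhere. Thus
$F(pqz,m)=F(z,m)$, so $F(z,m)$ is bounded in $z\in\C^*$ and, by Liouville's
theorem, independent of $z$. By $Q$-invariance it is independent of $m$ as well.

The part of $D$ with given labels is connected, since it is defined by linear
inequalities on the logarithms of the moduli of the coordinates
$[t_2],\ldots,[t_{2n+4}]$. We have shown that the derivative of $R$ in $[t_2]$
vanishes on a nonempty open subset, so it vanishes identically. By symmetry so do
the other derivatives, and $R$ depends only on the labels. As $F$ is independent
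of $m$, moving a unit from one label to another does not change $R$. Hence $R$ is
constant on $D$.

\smallskip
\emph{The constant is $1$.} Choose $0<\varphi_1<\cdots<\varphi_n<\pi$. For real
$\rho<1$ close to $1$ define a point of $D$ by
\begin{gather*}
t=(\rho u_1,\rho u_1^{-1},\ldots,\rho u_n,\rho u_n^{-1},v_1,v_2,v_3,v_4),\\
u_i=(e^{\mathrm i\varphi_i},\epsilon/2),\qquad
v_a=\bigl((pq)^{1/4}\rho^{-n/2},(-1)^a\epsilon/2\bigr).
\end{gather*}
We let $\rho\to1$; in the limiting expressions $v_a$ is taken at $\rho=1$. There
$v_1v_2v_3v_4=PQ$, so $\prod_{a<b}\Gamma(v_av_b)=1$ by \eqref{refl}, and
\begin{equation}\label{lim}
\frac{\Pi(t)}{\Gamma(\rho^2)^n}\longrightarrow
\prod_{i<k}\Gamma(u_i^{\pm1}u_k^{\pm1})\prod_{i,a}\Gamma(v_au_i^{\pm1})\neq0 .
\end{equation}
The kernel is invariant under $x_j\to x_j^{-1}$ and $x_j\to Ex_j$. So, if
$X_\epsilon^+$ is the half of $X_\epsilon$ on which $\operatorname{Im}z\geq0$,
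then
$$
\frac{I(t)}{\Gamma(\rho^2)^n}
=\frac1{n!}\int_{(X_\epsilon^+)^n}V_n(x)\prod_{j=1}^nd\mu_\rho(x_j),\qquad
d\mu_\rho(y)=\frac{\prod_{a=1}^{2n+4}\Gamma(t_ay^{\pm1})}{\Gamma(\rho^2)}\,dy .
$$
At $\rho=1$ the last numerator is singular on $X_\epsilon^+$ only at
$u_1,\ldots,u_n$. Since $\Gamma(\rho^2)\to\infty$, the density of $\mu_\rho$ tends
to zero uniformly away from these points. Near $u_i$ write $y=wu_i$ with
$w\in\T$. The only factor that becomes singular there is $\Gamma(\rho w^{\pm1})$,
and by \eqref{res}
$$
\kappa\,\frac{\Gamma(\rho w^{\pm1})}{\Gamma(\rho^2)}
=\frac{1-\rho^2}{|1-\rho w|^2}\,\bigl(1+o(1)\bigr),\qquad (\rho,w)\to(1,1).
$$
The fraction on the right is the Poisson kernel. Hence the measures $\mu_\rho$
have bounded total variation and converge weakly to $\sum_iC_i\delta_{u_i}$,
where
$$
C_i=\Gamma(u_i^{\pm2})\prod_{k\neq i}\Gamma(u_i^{\pm1}u_k^{\pm1})
\prod_{a=1}^4\Gamma(v_au_i^{\pm1})
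$$
is the value of the remaining factors. Their $n$-fold products then converge
weakly too. The function $V_n$ is continuous and symmetric, and it vanishes when
two of its arguments coincide. Therefore $I(t)/\Gamma(\rho^2)^n$ tends to
$V_n(u_1,\ldots,u_n)C_1\cdots C_n$, which is the limit in \eqref{lim}. Thus $R=1$.
\end{proof}

For $n=1$ Theorem \ref{I} is the univariate rarefied elliptic beta integral of
\cite{K,S}. For $r=1$ it is the ordinary type I integral. Neither case was used
in the proof.

\section{The $C_n$ rarefied elliptic beta integral of type II}

For $\tau\in G_0$ we put $\Phi_n(x)=\prod_{j<k}\Gamma(\tau x_j^{\pm1}x_k^{\pm1})$
and
$$
J_n(t_1,\ldots,t_6)=\frac1{2^nn!}\int_{X_\epsilon^n}
\Phi_n(x)\,\Delta_n(x;t_1,\ldots,t_6)\,dx,\qquad t_a\in G_\epsilon .
$$

\begin{theorem}\label{II}
Let $n\geq1$ and $\epsilon\in\{0,1\}$, and let $\tau\in G_0$ and
$t_1,\ldots,t_6\in G_\epsilon$ satisfy $|\tau|,|t_a|<1$ and the balancing
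condition $\tau^{2n-2}t_1\cdots t_6=PQ$. Then
\begin{equation}\label{typeII}
J_n(t_1,\ldots,t_6)=\prod_{j=2}^n\frac{\Gamma(\tau^j)}{\Gamma(\tau)}\,
\prod_{j=1}^n\,\prod_{1\leq a<b\leq6}\Gamma(\tau^{j-1}t_at_b).
\end{equation}
\end{theorem}

This is Theorem 6 of \cite{S}, where the rank is called $d$ and $\tau$ is the pair
$(t,n)$.

\begin{proof}
We use induction on $n$, for both values of $\epsilon$ together. The case $n=1$
is contained in Theorem \ref{I}, so let $n\geq2$. For fixed labels the parameter
domain is connected, as before, and both sides are holomorphic on it. We may
therefore assume that $|t_6|<|\tau|^{1/2}$, which holds when
$|\tau|,|t_1|,\ldots,|t_5|$ are close to $1$.

Choose $\sigma\in\C^*\times\frac12\Z$ with $\sigma^2=\tau$, define
$\delta\in\{0,1\}$ by $\sigma G_\epsilon=G_\delta$, and put
$$
t_0=\tau^{n-1}t_6,\qquad
t_7=\frac{PQ}{\sigma t_0}=\sigma^{2n-3}t_1\cdots t_5 .
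$$
Integrate the continuous function
$$
\frac{\Delta_n(x;t_0,\ldots,t_5)}{2^nn!}\,
\frac{\Delta_{n-1}(y;t_6/\sigma,t_7)}{2^{n-1}(n-1)!}
\prod_{j=1}^n\prod_{k=1}^{n-1}\Gamma(\sigma x_j^{\pm1}y_k^{\pm1})
$$
over $x\in X_\epsilon^n$ and $y\in X_\delta^{n-1}$. The $y$-integral is of type I,
with the $2n+2$ parameters $\sigma x_j^{\pm1},t_6/\sigma,t_7$. So is the
$x$-integral, with the $2n+4$ parameters $\sigma y_k^{\pm1},t_0,\ldots,t_5$. In
both lists the moduli are less than $1$ and the product is $PQ$. By \eqref{refl},
$$
\Gamma(\sigma t_7x_j^{\pm1})\Gamma(t_0x_j^{\pm1})
=\Gamma(\sigma t_0y_k^{\pm1})\Gamma(t_7y_k^{\pm1})
=\Gamma(t_6t_7/\sigma)\Gamma(\tau^n)=1 .
$$
The two orders of integration therefore give
$$
\frac{\Gamma(\tau)^n}{\Gamma(\tau^n)}\,J_n(t_1,\ldots,t_6)
=\Gamma(\tau)^{n-1}J_{n-1}(\sigma t_1,\ldots,\sigma t_5,t_6/\sigma)
\prod_{0\leq a<b\leq5}\Gamma(t_at_b).
$$
The parameters of $J_{n-1}$ are balanced. By induction it equals the right-hand
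side of \eqref{typeII} without the factors $\Gamma(\tau^n)/\Gamma(\tau)$,
$\Gamma(t_at_b)$ for $1\leq a<b\leq5$, and
$\Gamma(\tau^{n-1}t_at_6)=\Gamma(t_0t_a)$ for $1\leq a\leq5$. The last relation
supplies exactly these factors.
\end{proof}

\section{Conclusion}

We have proved both evaluation formulae of \cite{S} under their original
hypotheses. Each of the four parts of the original type I proof has been replaced
by a shorter argument. The study of the divisor reduces to the fact that
$\Gamma(x)$ is holomorphic for $|x|<1$. The difference equation is the classical
sum of residues \eqref{sum}. The shift $PQ$ does not change labels, so Liouville's
theorem applies for all bases, and periodicity in the discrete parameters is not
needed. Finally, the multiple residue on pinched contours is replaced by a
one-dimensional Poisson kernel.

The argument depends on the recurrence having only two terms. For the integrals
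with $2n+2m+4$ parameters the corresponding recurrence has $m+2$ terms \cite{RS},
so the transformation formulae of \cite{R,KY} are not covered by it.

\end{document}
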